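\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\tl}{\vartriangleleft}
\newcommand{\one}{\mathbf 1}
\title{Sofic Monoids and Their Groups of Units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Kambites asked three questions on the extent to which the soficity of a monoid is governed by its group of units. We answer all three in the negative. In particular, we construct a finitely presented non-sofic monoid in which the $\mathcal J$-class of the identity is a free group. The obstruction is a random order carried by every sofic monoid, and it leads to a characterization of amenability. We also show that the right action of the units and Green's $\mathcal L$-preorder together determine soficity, and we obtain new classes of sofic monoids.
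\end{abstract}
\maketitle

\section{Introduction}
We study which monoids can be approximated by mappings of finite sets. Such monoids are called \emph{sofic}. They were introduced by Ceccherini-Silberstein and Coornaert \cite{CC} as a generalization of the sofic groups of Gromov and Weiss.

A sofic monoid has a sofic group of units, and it contains no bicyclic submonoid \cite{CC}. Together, these conditions say that the $\mathcal J$-class of the identity is a sofic group. Kambites \cite{K} proved that they are sufficient under an additional amenability hypothesis. He asked whether amenability can be weakened to soficity, whether it can be dropped, and whether soficity depends only on the right action of the units. A positive answer to the second question would reduce the description of sofic monoids to that of sofic groups.

Our first main result (Theorem~\ref{thm:free}) shows that there is a further obstruction, which occurs already when the group of units is free. A mapping of a finite set partitions this set into fibres. Comparing the sizes of the fibres through a random point, we obtain in the limit an invariant random preorder on the monoid, and we construct monoids that have no such preorder. The same method shows that amenability is exactly the right hypothesis, up to solvable extensions (Theorem~\ref{thm:amen}).

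We also consider the converse task of building approximations. Soficity is not determined by the right action of the units, but it is determined by this action together with Green's $\mathcal L$-preorder (Theorem~\ref{thm:label}). From this we derive a sufficient condition that covers Kambites' theorem, residually finite monoids, and left cancellative monoids with a sofic group of units (Theorem~\ref{thm:suff}). We also find a non-amenable group for which the second question has a positive answer (Theorem~\ref{thm:T}).

The results are stated in Section~\ref{sec:context}, after a review of earlier work, and proved in Sections~\ref{sec:lim} and~\ref{sec:approx}.

\section{Definitions and Notations}
All groups and monoids are countable. Given a sequence $(V_n)$ of non-empty finite sets, a property of $v\in V_n$ holds \emph{asymptotically almost surely} (a.a.s.) if the proportion of points having it tends to $1$. We usually omit the index $n$ from maps defined on $V_n$.

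An \emph{approximate action} of a monoid $M$ is a sequence of maps $M\times V_n\to V_n$ such that $1v=v$ for all $v$ and, for all $p,q\in M$, we have $p(qv)=(pq)v$ a.a.s. It is \emph{separating} if $pv\ne qv$ a.a.s.\ whenever $p\neq q$. The monoid is \emph{sofic} if it has a separating approximate action.

If $g$ is a unit, then $v\mapsto gv$ is injective on the set of points with $g^{-1}(gv)=v$. Hence, for uniform $v$, the law of $gv$ is within $o(1)$ of the uniform law in total variation. In particular, we may substitute $gv$ for $v$ in any statement that holds a.a.s.

We say that $M$ is a monoid \emph{over} $G$ if $G$ is its group of units and every product with a non-unit factor is a non-unit. Equivalently, the $\mathcal J$-class of $1$ is the group $G$. A monoid is over its group of units if and only if $pq=1$ implies $qp=1$.

The group $G$ acts on $M$ by right multiplication, and \emph{orbits} and \emph{stabilizers} always refer to this action. We write
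\[
H_p=\{g\in G: pg=p\},\qquad\qquad p\preceq q\iff q\in Mp .
\]
Thus $\preceq$ is the reverse of Green's $\mathcal L$-preorder. We have $H_{pg}=g^{-1}H_pg$. If $p\preceq q$, then $H_p\le H_q$ and $pg\preceq qg$.

\begin{definition}\label{def:label}
A \emph{labelling} of a monoid $M$ over $G$ consists of an approximate action of $G$ on sets $V_n$ and of maps $\ell_p$ ($p\in M$) from $V_n$ to a set of labels, such that for all $p,q\in M$ and $g\in G$:
\begin{itemize}
\item[(L1)] $\ell_{pg}(v)=\ell_p(gv)$ a.a.s.;
\item[(L2)] if $p\ne q$, then $\ell_p(v)\ne\ell_q(v)$ a.a.s.;
\item[(L3)] if $p\preceq q$, then there are self-maps $\theta_{p,q}$ of the set of labels (depending on $n$) with $\ell_q(v)=\theta_{p,q}(\ell_p(v))$ a.a.s.
\end{itemize}
\end{definition}

\begin{definition}
A subgroup $L\le G$ is \emph{detachable} if for every $g\in G\setminus L$ there is a homomorphism $\varphi:G\to\Gamma$ with $\varphi(g)\notin\varphi(L)$, where either $\Gamma$ is an amenable group, or $\Gamma$ is a sofic group and $\varphi(L)$ is finite.
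\end{definition}
Subgroups that are closed in the profinite topology are detachable, and so are finite subgroups of sofic groups.

Let $\mathcal K$ be a countable family of subgroups of $G$ that is closed under conjugation. We denote by $C(G,\mathcal K)$ the set of cosets $Kg$, where $g\in G$ and $K$ is generated by finitely many (possibly zero) members of $\mathcal K$, with the product
\[
Kg*K'g'=\langle K,gK'g^{-1}\rangle gg'.
\]
This is an inverse submonoid of Schein's coset monoid (see \cite{Law}). It is a monoid over $G$, the units being the singletons. For subgroups $K,K'$ belonging to it, the product formula gives
\begin{equation}\label{eq:coset}
H_{Kg}=g^{-1}Kg,\qquad Kg\preceq g^{-1}Kg\preceq Kg,\qquad K\le K'\Rightarrow K\preceq K'.
\end{equation}

\section{Particular Groups of Units}\label{sec:context}
Ceccherini-Silberstein and Coornaert \cite{CC} proved that locally residually finite monoids are sofic, and so are all monoids over the trivial group. Kambites extended the latter result as follows.

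\begin{theorem}[{\cite[Theorem 3.1]{K}}]\label{thm:K}
Let $M$ be a monoid over a sofic group $G$. If $G$ induces an amenable permutation group on every orbit of non-units, then $M$ is sofic. In particular, every monoid over an amenable group is sofic.
\end{theorem}

The questions of \cite[Section 5]{K} are the following.
\begin{itemize}
\item[(Q1)] Is $M$ sofic if it is a monoid over a sofic group that induces a sofic group on every orbit?
\item[(Q2)] Is every monoid over a sofic group sofic?
\item[(Q3)] Let $M,M'$ be monoids over $G$, and suppose that some bijection $M\to M'$ fixes $G$ pointwise and commutes with the right action of $G$. If $M$ is sofic, is $M'$ sofic?
\end{itemize}
Kambites singled out residually finite non-amenable groups as the first case to consider. Later papers \cite{Can,CCP} studied more restrictive notions of soficity. Non-sofic groups were found in 2026 by OpenAI (see \cite{FF}), but we make no use of them. Our first result answers (Q1) and (Q2).

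\begin{theorem}\label{thm:free}
There is a finitely presented monoid $M_0$ over the free group $G$ of rank $3$ such that
\begin{enumerate}
\item $M_0$ is not sofic;
\item $G$ acts faithfully on every orbit that is not a single point;
\item the opposite monoid of $M_0$ is sofic.
\end{enumerate}
\end{theorem}

By (3), approximations by left actions and by right actions define different classes of monoids. The construction also works within the usual special classes.

\begin{corollary}\label{cor:free}
If $G$ has a non-abelian free subgroup, then there are a non-sofic inverse monoid over $G$ and a non-sofic right cancellative monoid over $G$. In particular, a linear group $G$ is amenable if and only if every monoid over $G$ is sofic.
\end{corollary}

To treat groups without free subgroups, let $A$ be the free abelian group of countably infinite rank, and define the iterated restricted wreath product
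\[
W(Q)=A\wr\bigl(A\wr(A\wr Q)\bigr).
\]
It maps onto $Q$ with solvable kernel, and it is sofic whenever $Q$ is sofic \cite{HS}.

\begin{theorem}\label{thm:amen}
For every group $Q$ the following are equivalent:
\begin{enumerate}
\item $Q$ is amenable;
\item every monoid over $W(Q)$ is sofic;
\item every inverse monoid over $W(Q)$ is sofic.
\end{enumerate}
\end{theorem}

These proofs use partial orders that have no invariant random linear extension. Such orders appear in the work of Kechris and Soki\'c \cite{KS} on the random poset and of Glasner, Lin and Meyerovitch \cite{GLM} on $\mathrm{SL}_3(\mathbb Z)$. Alpeev \cite{Al} constructed a \emph{random} partial order of this kind on every non-amenable group. We need a deterministic order, and we obtain it by adapting the probabilistic form of Arrow's theorem due to Barber\`a and Sonnenschein \cite{BS} and McLennan \cite{Mc}. Comparing the sizes of pieces of an approximation, along elements that conjugate a subgroup into itself, is also part of OpenAI's construction. There the pieces are produced by property (T), whereas a monoid provides them directly as fibres.

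The next theorem answers (Q3) and identifies the missing datum.

\begin{theorem}\label{thm:label}
A monoid over $G$ is sofic if and only if it has a labelling. Hence its soficity depends only on the right action of $G$ and the preorder $\preceq$.

The preorder cannot be omitted: there is a sofic monoid $M_1$ over the free group of rank $3$ with the same elements, the same units and the same right action as $M_0$.
\end{theorem}

\begin{theorem}\label{thm:suff}
If all the stabilizers of a monoid over $G$ are detachable, then the monoid is sofic.
\end{theorem}

This contains Theorem~\ref{thm:K}: take for $\varphi$ the action on the relevant orbit. It also applies to residually finite monoids, whose stabilizers are profinitely closed. A left cancellative monoid satisfies $pq=1\Rightarrow qp=1$ and has trivial stabilizers, so we get the following statement, which was known for amenable groups of units \cite{K}.

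\begin{corollary}\label{cor:canc}
A left cancellative monoid is sofic if and only if its group of units is sofic.
\end{corollary}

Finally, $W(Q)$ cannot be replaced by $Q$ in Theorem~\ref{thm:amen}.

\begin{theorem}\label{thm:T}
There is an infinite group $G$ with Kazhdan's property {\rm (T)} such that every monoid over $G$ is sofic.
\end{theorem}

\section{Limits of Approximate Actions}\label{sec:lim}
For a total preorder $\tle$, we write $p\tl q$ if $q\tle p$ fails.

\begin{lemma}\label{lem:order}
Let $M$ be a sofic monoid over $G$. There is a random total preorder $\tle$ on $M$, with law invariant under the right action of $G$, such that almost surely, for all $p\preceq q$, we have $p\tle q$, and $p\tl q$ if $H_p\ne H_q$.
\end{lemma}

\begin{proof}
Fix a separating approximate action. Let $C_p(v)=\{u\in V_n: pu=pv\}$ and $f_p(v)=|C_p(v)|$. For $B\subseteq V_n$, the mean of $|C_p(v)\setminus B|/f_p(v)$ equals the density of $V_n\setminus B$. Fix $\delta>0$. If $B$ has density $1-o(1)$, then Markov's inequality shows that a.a.s.
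\[
v\in B\qquad\text{and}\qquad |B\cap C_p(v)|\ge(1-\delta)f_p(v).
\]
We use this three times.

(a) Let $q=sp$, and let $B=\{u: qu=s(pu)\}$. For $v\in B$ we have $B\cap C_p(v)\subseteq C_q(v)$. Hence $f_q(v)\ge(1-\delta)f_p(v)$ a.a.s.

(b) Let $q=sp$ and $g\in H_q\setminus H_p$. Since $qg=q$ and $pg\ne p$, the set
\[
B=\{u:\ qu=s(pu),\ \ g^{-1}(gu)=u,\ \ q(gu)=qu,\ \ p(gu)\ne pu\}
\]
has density $1-o(1)$. For $v\in B$ put $D=B\cap C_p(v)$. Then $D$ and $gD$ are disjoint subsets of $C_q(v)$ of the same size. Hence $f_q(v)\ge2(1-\delta)f_p(v)$ a.a.s.

(c) Let $g\in G$ and $B=\{u: g^{-1}(gu)=u,\ p(gu)=(pg)u\}$. For $v\in B$, the map $g$ sends $B\cap C_{pg}(v)$ injectively into $C_p(gv)$. Hence $f_p(gv)\ge(1-\delta)f_{pg}(v)$ a.a.s. Replacing $(p,g,v)$ by $(pg,g^{-1},gv)$, we also get $f_{pg}(v)\ge(1-\delta)f_p(gv)$ a.a.s.

Now choose $v\in V_n$ and $\xi\in[0,1)$ uniformly and independently, and let
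\[
h_p(v)=\lfloor\log_2f_p(v)+\xi\rfloor .
\]
If $x\ge y-\eta$ with $\eta>0$, then $\lfloor x+\xi\rfloor\ge\lfloor y+\xi\rfloor$ with probability at least $1-\eta$. As $\delta$ is arbitrary, with probability $1-o(1)$ we have, in the three respective cases,
\[
h_q(v)\ge h_p(v),\qquad h_q(v)\ge h_p(v)+1,\qquad h_{pg}(v)=h_p(gv).
\]
Define $p\tle_n q$ by $h_p(v)\le h_q(v)$. The total preorders on $M$ form a compact metrizable space in which every event involving finitely many elements is clopen. Let $\tle$ be a subsequential limit in law of $\tle_n$. The first two relations above give the monotonicity properties. The third gives invariance, because the law of $(gv,\xi)$ is within $o(1)$ of that of $(v,\xi)$.
\end{proof}

\begin{lemma}\label{lem:four}
Let $M$ be a monoid over $G$, and let $S=\{a,a^{-1},b,b^{-1}\}$ consist of four distinct units. Suppose that $M$ has elements $m_s$ $(s\in S)$ such that
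\[
m_t\preceq m_ss\quad\text{and}\quad H_{m_t}\ne H_{m_ss}\qquad\text{for all } s,t\in S\text{ with }t\ne s^{-1}.
\]
Then $M$ is not sofic.
\end{lemma}

\begin{proof}
Suppose that $M$ is sofic, and take $\tle$ from Lemma~\ref{lem:order}. Put $\overline m_s=m_{s^{-1}}s^{-1}$, so that almost surely $m_t\tl\overline m_s$ for all $t\ne s$. Let $E_s$ be the event $\overline m_s\tle m_s$. For $s\neq t$, the events $E_s$ and $E_t$ together give
\[
m_t\tl\overline m_s\tle m_s\tl\overline m_t\tle m_t,
\]
which is impossible. Thus $\sum_{s\in S}\Pr(E_s)\le1$.

Right multiplication by $s$ sends the pair $(\overline m_s,m_s)$ to $(m_{s^{-1}},\overline m_{s^{-1}})$. By invariance and totality, $\Pr(E_s)+\Pr(E_{s^{-1}})\ge1$. Thus $\sum_{s\in S}\Pr(E_s)\ge2$, a contradiction.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:free}}
Let $G$ be free on $a,b,c$, and let $S=\{a^{\pm1},b^{\pm1}\}$. For $s\in S$, let $T_s$ be the set of reduced words over $S$ that begin with $s$, and put
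\[
K_s=\langle ucu^{-1}:u\in T_s\rangle .
\]
The elements $ucu^{-1}$ with $u\in\langle a,b\rangle$ freely generate the normal closure of $c$. The set $s^{-1}T_s$ consists of all reduced words that do not begin with $s^{-1}$. Therefore
\begin{equation}\label{eq:nest}
K_t\subsetneq s^{-1}K_ss\qquad(t\ne s^{-1}).
\end{equation}

Let $X^+$ be the free semigroup on four letters $x_s$ ($s\in S$). We make $N=G\sqcup X^+$ a monoid by setting $gw=wg=w$ for $g\in G$ and $w\in X^+$. Let $Y$ be the disjoint union of the four right $G$-sets $K_s\backslash G$, in which we write $m_sg$ for $K_sg$, and let $Y_0=Y\sqcup\{0\}$. We let $N$ act on both sides of $Y_0$, always fixing $0$.
\begin{itemize}
\item On the right, $G$ acts by translation, and $X^+$ sends everything to $0$.
\item On the left, $G$ acts trivially, and
\[
x_s(m_tg)=\begin{cases}m_ssg&\text{if }t\ne s^{-1},\\0&\text{if }t=s^{-1}.\end{cases}
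\]
\end{itemize}
The last map is well defined by \eqref{eq:nest}, and the two actions commute. Declaring every product of two elements of $Y_0$ to be $0$, we obtain a monoid $M_0=N\sqcup Y_0$ over $G$.

We have $H_{m_s}=K_s$, so (1) follows from \eqref{eq:nest} and Lemma~\ref{lem:four}. The orbits with more than one point are $G$ and the sets $m_sG$. For $t\in S\setminus\{s^{\pm1}\}$ the sets $T_s$ and $tT_s$ are disjoint, so $K_s\cap tK_st^{-1}=1$. This proves (2). Since $G$ acts trivially on the left of the non-units, (3) follows from Theorem~\ref{thm:K}.

It remains to give a finite presentation. Take the generators $a^{\pm1},b^{\pm1},c^{\pm1}$, $x_s$, $m_s$ and $0$. Take the free group relations, the relations making $0$ a zero, and, for $e\in\{a^{\pm1},b^{\pm1},c^{\pm1}\}$ and $s,t\in S$, the relations
\begin{gather*}
ex_s=x_se=x_s,\qquad em_s=m_s,\qquad m_sx_t=m_sm_t=x_sm_{s^{-1}}=0,\\
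m_s\,scs^{-1}=m_s,\qquad x_sm_t=m_ss\quad(t\ne s^{-1}).
\end{gather*}
They hold in $M_0$. They reduce every word to an element of $G$, an element of $X^+$, a word $m_sg$, or $0$. So we only have to derive $m_sucu^{-1}=m_s$ for $u\in T_s$. For $u=s$ this is a relation. Otherwise $u=su'$ with $u'\in T_t$ and $t\ne s^{-1}$, and by induction on the length
\[
m_sucu^{-1}=x_sm_t\,u'cu'^{-1}s^{-1}=x_sm_ts^{-1}=m_s .
\]
Hence these relations present $M_0$.\qed

\subsection*{Proof of Corollary~\ref{cor:free}}
The group $G$ contains a free group of rank $3$, and hence subgroups $K_s$ satisfying \eqref{eq:nest}. Let $\mathcal K$ be the family of their conjugates. By \eqref{eq:coset}, Lemma~\ref{lem:four} applies to the inverse monoid $C(G,\mathcal K)$ with $m_s=K_s$.

Next, let $G$ act on $\Omega=G\times\mathbb N$ by left multiplication on the first coordinate. Choose surjections $m_s:\Omega\to\Omega$ whose fibres are the $K_s$-orbits in $\Omega$. The fibres of $m_s\circ s$ are the orbits of $s^{-1}K_ss$. By \eqref{eq:nest}, for $t\neq s^{-1}$ there is a non-injective surjection $x_{s,t}$ with $m_s\circ s=x_{s,t}\circ m_t$. The monoid generated by $G$, the $m_s$ and the $x_{s,t}$ consists of surjections, so it is right cancellative. A product of surjections with a non-injective factor is non-injective, so this is a monoid over $G$. Again $H_{m_s}=K_s$, and Lemma~\ref{lem:four} applies.

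The last assertion follows from Theorem~\ref{thm:K} and the Tits alternative \cite{Ti}, by which a non-amenable linear group has a non-abelian free subgroup.\qed

\medskip
Now let $Q$ be a non-amenable group. The translates of the pieces of a paradoxical decomposition generate a countable left-invariant algebra $\mathcal B$ of subsets of $Q$ that has no invariant finitely additive probability measure. Let $\Phi$ be the additive group of functions $Q\to\mathbb Q$ with finitely many values and with level sets in $\mathcal B$, ordered pointwise. Let $\Phi_+$ be the multiplicative group of everywhere positive functions in $\Phi$. The group
\[
\Delta=\Phi\rtimes(\Phi_+\rtimes Q)
\]
acts on $\Phi$ by additions, multiplications and left shifts. This action is transitive and preserves the order.

\begin{lemma}\label{lem:arrow}
No random linear order on $\Phi$ with $\Delta$-invariant law extends the pointwise order.
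\end{lemma}

\begin{proof}
Suppose that $\tle$ is such an order. For $B\in\mathcal B$ let
\[
\mu(B)=\Pr(\one_{Q\setminus B}\tl\one_B).
\]
Then $\mu$ is $Q$-invariant, $\mu(\emptyset)=0$ and $\mu(Q)=1$. Let $x,y\in\Phi$ differ at every point, and let $B$ be the set on which $x>y$. The map $z\mapsto(z-\min(x,y))/|x-y|$ is induced by an element of $\Delta$ and sends $(x,y)$ to $(\one_B,\one_{Q\setminus B})$. Hence
\begin{equation}\label{eq:iia}
\Pr(y\tl x)=\mu(B).
\end{equation}

Let $B_1,B_2,B_3\in\mathcal B$ partition $Q$, with empty parts allowed and indices taken modulo $3$. For $i\ne j$ we have $\one_{B_i}\le\one_{Q\setminus B_j}$. If the events defining $\mu(B_i)$ and $\mu(B_j)$ both occurred, we would get
\[
\one_{Q\setminus B_i}\tl\one_{B_i}\tle\one_{Q\setminus B_j}\tl\one_{B_j}\tle\one_{Q\setminus B_i}.
\]
Thus $\sum_i\mu(B_i)\le1$.

Let $x_i$ be the function whose value on $B_j$ is the element of $\{0,1,2\}$ congruent to $i-j-1$. Then $x_{i+1}<x_i$ on $B_i$, and $x_{i+1}>x_i$ elsewhere. In a linear order, $x_{i+1}\tl x_i$ holds for at least one $i$. By \eqref{eq:iia}, $\sum_i\mu(B_i)\ge1$.

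So $\sum_i\mu(B_i)=1$ for every such partition. Comparing with the partition $(B_1\cup B_2,\emptyset,B_3)$, we see that $\mu$ is finitely additive. This contradicts the choice of $\mathcal B$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:amen}}
If $Q$ is amenable, then so is $W(Q)$, and (2) follows from Theorem~\ref{thm:K}. Clearly (2) implies (3). We assume that $Q$ is not amenable and show that (3) fails.

The base of $A\wr\Lambda$ is a free $\mathbb Z\Lambda$-module of countably infinite rank. Hence $A\wr\Lambda$ maps onto $B\rtimes\Lambda'$ for every quotient $\Lambda'$ of $\Lambda$ and every countable $\mathbb Z\Lambda'$-module $B$. Applying this twice, we map $W'=A\wr(A\wr Q)$ onto $\Delta$, and so $W'$ acts transitively on $\Phi$. For $x\in\Phi$, define a subgroup of the base of $W(Q)=A\wr W'$ by
\[
K_x=\bigoplus_{w\in W',\ w\cdot0\le x}A .
\]
Then $wK_xw^{-1}=K_{w\cdot x}$ for $w\in W'$. By transitivity, $K_x\subsetneq K_y$ whenever $x\le y$ and $x\ne y$. Since the base is abelian, the family $\mathcal K=\{K_x:x\in\Phi\}$ is closed under conjugation in $W(Q)$.

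Suppose that $C(W(Q),\mathcal K)$ is sofic, take $\tle$ from Lemma~\ref{lem:order}, and pull it back to $\Phi$ by $x\mapsto K_x$. By \eqref{eq:coset}, the resulting total preorder is strictly monotone for the pointwise order. Also by \eqref{eq:coset}, the elements $K_xw^{-1}$ and $K_{w\cdot x}$ are almost surely tied in $\tle$, so the law of the pullback is $\Delta$-invariant. Break its ties by independent uniform variables in $[0,1]$, one for each element of $\Phi$. The result is a random linear order that contradicts Lemma~\ref{lem:arrow}.\qed

\section{Finite Approximation}\label{sec:approx}
We build approximations in two steps.
\begin{enumerate}
\item A labelling is turned into an approximate action of the monoid by blowing up the points while keeping a single copy of each label. Blow-ups in which the images of many points stay in a negligible part are used in \cite[Proposition 4.7]{CC}, in \cite{K}, and for a single mapping in \cite{HNO}.
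\item Labellings are constructed from cosets of detachable subgroups. Conditions (L1) and (L2) are a variant of the sofic group actions of Gao, Kunnawalkam Elayavalli and Patchell \cite{GKP}, who use F\o lner sets and subgroup separability in a similar way. Here we must also satisfy (L3).
\end{enumerate}

Throughout this section, $M$ is a monoid over $G$. We fix a representative in each orbit, and write every $p\in M$ as $p=r(p)\gamma(p)$, where $r(p)$ is the representative of $pG$ and $\gamma(p)\in G$.

\begin{lemma}\label{lem:blow}
If $M$ has a labelling, then $M$ is sofic.
\end{lemma}

\begin{proof}
By a diagonal argument, it is enough to satisfy the conditions of a separating approximate action for the elements of a finite set $\Sigma\subseteq M$ containing $1$. For a non-unit $p$, put $\lambda_p(v)=(pG,\ell_p(v))$. Let
\[
O_n=\{\lambda_p(v):p\in\Sigma\Sigma\setminus G,\ v\in V_n\},\qquad
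\widehat V_n=\bigl(V_n\times\{0,\dots,n|O_n|\}\bigr)\sqcup O_n .
\]
The density of $O_n$ in $\widehat V_n$ tends to $0$. Define
\[
g(v,j)=(gv,j)\quad(g\in G),\qquad p(v,j)=\lambda_p(v)\quad(p\in\Sigma\Sigma\setminus G).
\]
For $s\in\Sigma\setminus\{1\}$ and $(rG,i)\in O_n$, where $r$ is the chosen representative, define
\[
s(rG,i)=\bigl(srG,\theta_{r,sr}(i)\bigr),
\]
provided that this pair belongs to $O_n$. In all remaining cases, the element fixes the point.

We check that $s(p(v,j))=(sp)(v,j)$ a.a.s.\ for $s,p\in\Sigma$. This is clear if $s=1$ or if both elements are units. If only $p$ is a unit, it follows from (L1). Otherwise $p=r\gamma$ is a non-unit, where $r=r(p)$ and $\gamma=\gamma(p)$, and so is $sp$. By (L1) and (L3), a.a.s.
\[
\theta_{r,sr}(\ell_p(v))=\theta_{r,sr}(\ell_r(\gamma v))=\ell_{sr}(\gamma v)=\ell_{sp}(v).
\]
Since $srG=spG$ and $\lambda_{sp}(v)\in O_n$, this gives $s\lambda_p(v)=\lambda_{sp}(v)$.

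Distinct non-units are separated by (L2). So are distinct units, because $\ell_1(gv)=\ell_g(v)$ a.a.s. A unit and a non-unit send $(v,j)$ to different parts of $\widehat V_n$.
\end{proof}

\begin{definition}
A \emph{diagram} in $M$ consists of a finite set $R$ of orbit representatives, finite sets $U_r\subseteq H_r$ for $r\in R$, and finitely many arcs $r\xrightarrow{g}r'$ with $r,r'\in R$, $g\in G$ and $r\preceq r'g$. A \emph{solution} is a family of detachable subgroups $L_r$ such that $U_r\subseteq L_r\le H_r$, and $gL_rg^{-1}\le L_{r'}$ for every arc $r\xrightarrow{g}r'$.
\end{definition}
Note that $gH_rg^{-1}\le H_{r'}$ holds for every arc.

\begin{lemma}\label{lem:diag}
If every diagram in $M$ has a solution, then $M$ is sofic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:blow} and a diagonal argument, it is enough to satisfy a given finite set of instances of (L1)--(L3). Let $R$ consist of the representatives of the elements involved. For each instance $(p,g)$ of (L1), put $\gamma(p)g\gamma(pg)^{-1}$ into $U_{r(p)}$. For each instance $p\preceq q$ of (L3), add an arc from $r(p)$ to $r(q)$ marked $\gamma(q)\gamma(p)^{-1}$. This is a diagram. Let $(L_r)$ be a solution.

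Appending the orbit $pG$ to each label $\ell_p(v)$ takes care of (L2) for elements of different orbits. We may also take the product of two approximate actions, with pairs of labels. The product satisfies the instances of (L1) and (L3) that hold in both factors, and the instances of (L2) that hold in at least one. So it suffices to satisfy all the given instances of (L1) and (L3), together with one instance $(p_0,q_0)$ of (L2) in which $r(p_0)=r(q_0)=r_0$.

The element $\gamma(p_0)\gamma(q_0)^{-1}$ is not in $H_{r_0}$, hence not in $L_{r_0}$. Choose $\varphi:G\to\Gamma$ for this element as in the definition of a detachable subgroup. Let $R'$ be the set of vertices from which there is a directed walk to $r_0$, including $r_0$ itself. For $r\in R'$, the group $\varphi(L_r)$ is conjugate to a subgroup of $\varphi(L_{r_0})$. If $r(p)\notin R'$, let $\ell_p$ be a constant that does not depend on $p$. If $r(p)\in R'$, let
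\[
D_p=\varphi(L_{r(p)}\gamma(p)),\qquad \ell_p(v)=\{xv:x\in D_p\},
\]
which we interpret as follows.
\begin{itemize}
\item If $\Gamma$ is amenable, then $(V_n)$ is a left F\o lner sequence and $xv$ is the product in $\Gamma$. We set $gv=\varphi(g)v$ if this lies in $V_n$, and $gv=v$ otherwise.
\item Otherwise $(V_n)$ carries a separating approximate action of $\Gamma$, and $G$ acts through $\varphi$. In this case all the sets $D_p$ are finite.
\end{itemize}

For a given instance of (L1) with $r(p)\in R'$, the choice of $U_{r(p)}$ gives $D_p\varphi(g)=D_{pg}$, so the instance holds. The sets $D_{p_0}$ and $D_{q_0}$ are disjoint, which gives (L2). Finally, consider a given instance $p\preceq q$ of (L3), with arc $r(p)\xrightarrow{g}r(q)$. It is trivial if $r(q)\notin R'$. Otherwise $r(p)\in R'$ too, and $gL_{r(p)}g^{-1}\le L_{r(q)}$ gives $\varphi(L_{r(q)}g)D_p=D_q$. We can then take
\[
\theta_{p,q}(J)=\{xu:\ x\in\varphi(L_{r(q)}g),\ u\in J\}.\qedhere
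\]
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:label}}
A separating approximate action gives the labelling $\ell_p(v)=pv$, where $\theta_{p,q}$ is the action of any $s$ with $q=sp$. The converse is Lemma~\ref{lem:blow}.

Define $M_1$ in the same way as $M_0$, except that now $x_sy=0$ for all $y\in Y$. This changes neither the units nor their right action. We have $M_1y=\{y,0\}$ for $y\in Y$. Hence, in a diagram in $M_1$, an arc starting at $r\in Y$ either ends at $0$ or is a loop marked by an element of $H_r$. An arc starting at a fixed point of $G$ ends at a fixed point.

Put $L_r=1$ if $r$ is a unit, and $L_r=G$ if $r$ is a fixed point. For $r\in Y$, let $L_r$ be generated by $U_r$ and the marks of the loops at $r$. By M.~Hall's theorem \cite{Ha}, finitely generated subgroups of a free group are profinitely closed. So $(L_r)$ is a solution, and $M_1$ is sofic by Lemma~\ref{lem:diag}.\qed

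\subsection*{Proof of Theorem~\ref{thm:suff}}
Apply Lemma~\ref{lem:diag} with $L_r=H_r$.\qed

\medskip
For the last proof we use the residually finite analogues of Tarski monsters constructed by Ershov and Jaikin-Zapirain.

\begin{theorem}[{\cite[Sections 1.4 and 1.5]{EJ}}]\label{thm:EJ}
There is an infinite, finitely generated, residually finite torsion group $G$ with property {\rm (T)} such that
\begin{enumerate}
\item every finitely generated subgroup of $G$ is finite or has finite index;
\item every non-trivial normal subgroup of a finite index subgroup of $G$ has finite index.
\end{enumerate}
\end{theorem}
In the terminology of \cite{EJ}, one starts from a Kazhdan group of positive weighted deficiency, passes to the residually finite locally zero-one quotient constructed there, and takes a just-infinite quotient of the latter. It is shown there that this group is locally zero-one, torsion and hereditarily just-infinite.

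\subsection*{Proof of Theorem~\ref{thm:T}}
Let $G$ be as in Theorem~\ref{thm:EJ}, and consider a diagram in a monoid over $G$. Finitely generated subgroups of $G$ are profinitely closed, by (1) and residual finiteness. By Lemma~\ref{lem:diag}, it is thus enough to find finitely generated groups $L_r$ with the required inclusions.

Let $R_0$ be the set of $r\in R$ such that $H_r$ is finitely generated, and let $R_1=R\setminus R_0$. For $r\in R_0$ we put $L_r=H_r$, and we enlarge $U_r$ to a finite generating set of $H_r$.

Define the \emph{value} of a directed walk with successive marks $g_1,\dots,g_k$ to be $g_k\cdots g_1$. The values of the closed walks at $r$ form a submonoid $\Lambda_r$ of $G$. It is a subgroup because $G$ is a torsion group, and therefore it normalizes $H_r$. It is also finitely generated. Indeed, for each $u$ in the strongly connected component of $r$, let $\alpha_u$ and $\beta_u$ be the values of some walks from $r$ to $u$ and from $u$ to $r$, with $\alpha_r=\beta_r=1$. Then $\Lambda_r$ is generated by the elements $\beta_u\alpha_u$ and the elements $\beta_{u'}g\alpha_u$, where $u\xrightarrow{g}u'$ is an arc of this component.

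Let $r\in R_1$. The normalizer of $H_r$ has infinite index, since otherwise $H_r$ would be trivial or of finite index by (2), and hence finitely generated. By (1), the group $\Lambda_r$ is finite. Every walk can be cut into at most $|R|$ closed walks separated by single arcs. It follows that the walks whose vertices after the first all lie in $R_1$ have only finitely many values.

For $r\in R_1$, let $L_r$ be generated by the sets $wU_uw^{-1}$, where $u\in R$ and $w$ is the value of such a walk from $u$ to $r$, possibly of length $0$. Then $L_r$ is finitely generated and $U_r\subseteq L_r\le H_r$. For an arc $r\xrightarrow{g}r'$, the inclusion $gL_rg^{-1}\le L_{r'}$ follows from $L_{r'}=H_{r'}$ if $r'\in R_0$, and by appending the arc to the walks if $r'\in R_1$. Hence $(L_r)$ is a solution.\qed

\section{Concluding Remarks}
Let $\mathcal C$ be the class of groups over which every monoid is sofic. It contains the amenable groups by Theorem~\ref{thm:K}, and this inclusion is strict by Theorem~\ref{thm:T}. Its members are sofic and have no non-abelian free subgroup, by Corollary~\ref{cor:free}. By Theorem~\ref{thm:amen}, the amenable groups form the largest subclass of $\mathcal C$ that is closed under extensions with abelian kernel. We do not know a purely group-theoretic description of $\mathcal C$ itself. In particular, we do not know whether it contains a torsion-free non-amenable group.

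\end{document}
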